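\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Harmonic map heat flow with random data]{Harmonic Map Heat Flow into High-Dimensional Spheres: Global Regularity and Quantitative Dynamic Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the harmonic map heat flow from a $d$-dimensional torus of side $L$ into $\mathbb S^{N-1}$, started from a normalized Gaussian field with correlation length of order one. This is the nonlinear sigma model of phase ordering after a quench. For every $d\ge1$ and $N\gtrsim(\log NL)^3$, we prove that with high probability the flow is smooth for all time. It stays within $O(N^{-1/2}(\log NL)^{3/2})$ of a normalized linear heat flow, uniformly in space and time.

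As a consequence we obtain the dynamic scaling law predicted by the formal large $N$ theory. The energy density is asymptotic to $d/(4t)$ at every point, and the correlation function to $\exp(-|x|^2/8t)$. This holds throughout the coarsening regime $1\ll t\ll L^2$, which may last for a time $\exp(o(N^{1/3}))$.

\bigskip
\noindent\textbf{Keywords}: Harmonic map heat flow; Mean-field system; Propagation of chaos; Coarsening; Concentration of measure.

\noindent\textbf{Mathematics Subject Classification (2020)}: 35K55, 35R60, 58E20, 60K35, 82C26.
\end{abstract}

\tableofcontents

\section{Introduction}

A system quenched from a disordered state into an ordered phase forms domains that grow in time. The dynamic scaling hypothesis asserts that the late stages of this process are governed by a single length, and that correlations become universal when measured in that unit (cf.~\cite{Bray}). For a non-conserved order parameter with $O(N)$ symmetry at zero temperature, a basic model is the harmonic map heat flow
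\begin{equation}\label{flow}
\partial_t\phi=\Delta\phi+|\nabla\phi|^2\phi,\qquad \phi(x,t)\in\mathbb S^{N-1}\subset\R^N,
\end{equation}
with spatially homogeneous random initial data.

In the variables $X^\alpha:=\sqrt N\phi_\alpha$, Eq.~\eqref{flow} is a system of $N$ fields coupled through an empirical average,
\[
\partial_tX^\alpha=\Delta X^\alpha+\Big(\frac1N\sum_{\beta=1}^N|\nabla X^\beta|^2\Big)X^\alpha,\qquad \alpha=1,\dots,N.
\]
Replacing the average by an expectation gives the mean-field equation
\begin{equation}\label{mf}
\partial_tX=\Delta X+\big(\E|\nabla X|^2\big)X,\qquad \E X^2=1.
\end{equation}
For homogeneous data, its solution is the linear heat flow divided by its standard deviation. This leads, for large times, to the predictions
\begin{equation}\label{pred}
|\nabla\phi(x,t)|^2\approx\frac{d}{4t},\qquad
\phi(x,t)\cdot\phi(y,s)\approx\Big(\frac{2\sqrt{ts}}{t+s}\Big)^{d/2}e^{-\frac{|x-y|^2}{4(t+s)}}.
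\end{equation}
The large $N$ calculation goes back to Mazenko and Zannetti \cite{MZ} for the Ginzburg--Landau model; see \cite{Bray} for a review and \cite{TS} for the hyperbolic sigma model. The related approximation of $\phi$ by a normalized Gaussian field is the closure of \cite{OJK,BP,Toy}.

These calculations send $N$ to infinity first, whereas \eqref{pred} concerns large times and volumes. The order of limits is known to matter in related models \cite{BH}. The problem we address is to justify \eqref{pred} for the nonlinear equation itself, over the whole coarsening process.

\subsection{Global regularity}
The first obstacle is the possible breakdown of the flow. Smooth solutions exist for a short time \cite{ES} and weak solutions exist globally \cite{CS}, but singularities can form for sphere targets in every dimension $d\ge2$ \cite{CDY,CG}. General criteria for global smoothness require nonpositive curvature of the target \cite{ES}, or smallness of the data in a critical norm such as BMO \cite{Wang}.

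Quenched data are far from small. On a large torus their energy density is of order one, and their values at distant points are almost orthogonal. We show that they nevertheless produce no singularity. The following is an informal version of Theorem \ref{thm:reg}.

\begin{theorem}\label{intro1}
Let $d\ge1$ and $N\ge C(\log NL)^3$. Start \eqref{flow} on the torus of side $L$ from a normalized Gaussian field with correlation length of order one. With probability at least $1-(NL)^{-1}$, the solution is smooth for all time and converges to a constant map.
\end{theorem}

\subsection{Propagation of chaos and dynamic scaling}
Rigorous results on coarsening in several space dimensions are mostly one-sided. The method of Kohn and Otto \cite{KO}, developed for conserved dynamics, bounds the coarsening rate from above. A matching lower bound has to use the randomness of the data, because particular configurations can be stationary. For the scalar Allen--Cahn equation, Gaussian descriptions have been established in the front formation regime \cite{HLR} and for weakly critical data \cite{GRZ}.

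On the mean-field side, Shen, Smith, Zhu and Zhu \cite{SSZZ} derived the large $N$ limit of the linear sigma model dynamics, and Hong, Liu and Yang \cite{HLY} obtained convergence rates for a general class of interacting stochastic PDEs. These dynamical limits are taken on a fixed domain and a fixed time interval. To our knowledge, neither \eqref{pred} nor Theorem \ref{intro1} has been proved before.

Our second result is stated precisely in Theorems \ref{thm:poc} and \ref{thm:scaling}.

\begin{theorem}\label{intro2}
In the setting of Theorem \ref{intro1}, let $u$ be the solution of the mean-field equation with the same Gaussian input, divided by $\sqrt N$. With the same probability,
\[
\sup_{x,t}|\phi(x,t)-u(x,t)|\lesssim N^{-1/2}(\log NL)^{3/2}.
\]
If $\log L=o(N^{1/3})$, then \eqref{pred} holds uniformly in $x,y$ and in $1\ll s,t\ll L^2$.
\end{theorem}

A direct coupling argument does not reach these times. Differences of solutions are amplified by $\exp\int\|\nabla\phi\|_\infty^2\,dt\approx t^{d/4}$, so an error of size $N^{-1/2}$ is controlled only while $t$ is a small power of $N$. Our proof rests on the fact that this growth is exactly balanced by the decay $t^{-d/4}$ of the heat semigroup from $L^2$ to $L^\infty$. As long as the balance holds, $\phi(x,t)$ is a Lipschitz function of the Gaussian input with constant $O(N^{-1/2})$, independently of $t$ and $L$. Concentration then makes $|\nabla\phi|^2$ almost deterministic. The Poincar\'e inequality and the symmetry $\phi\mapsto-\phi$ show that its fluctuations contribute only $O(\sqrt{N^{-1}\log NL})$ on each dyadic time scale. Finally, the constraint $|\phi|=1$ restores the balance.

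Several ingredients have precedents. We keep an empirical average below a level independent of $N$, and combine this with a one-sided difference inequality whose coefficient involves only such averages. This localization is used in \cite{HLY} and, in finite dimensions, in \cite{Vaes}. Maximum principles for the distance between two harmonic maps are classical \cite{JK}. The combination of a sensitivity estimate with a Poincar\'e inequality is standard in quantitative homogenization \cite{GO}.

\subsection*{Structure of the paper}
Section \ref{sec:main} states the main results, and Section \ref{sec:app} applies them to coarsening. Global regularity is proved in Section \ref{sec:reg} and propagation of chaos in Section \ref{sec:poc}. The Appendix contains elementary estimates on the Gaussian field.

\section{Main results}\label{sec:main}

\subsection{Preliminaries}
Let $d\ge1$, $N\ge3$, $L\ge1$ and $\T:=(\R/L\mathbb Z)^d$. Sums over $k$ run over $(2\pi/L)\mathbb Z^d$. We write $|\cdot|$ for the Euclidean norm of a vector or array, and $\|\cdot\|_p$ for the $L^p(\T)$ norm of its length. Set $\HH:=L^2(\T;\R^N)$.

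Let $p_t$ be the heat kernel on $\T$, let $P_t:=e^{t\Delta}$, and set
\[
\gamma_t:=\|p_t\|_2=p_{2t}(0)^{1/2}.
\]
Since $p_t$ is the periodization of the Gaussian kernel, we have
\begin{equation}\label{heat1}
p_s\le(t/s)^{d/2}p_t\quad(0<s\le t),\qquad |\nabla^jp_t|\le C_{j,d}\,t^{-j/2}p_{2t}.
\end{equation}
Together with the Fourier series of $p_t$ and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{heat2}
\gamma_t\le\gamma_s\le(t/s)^{d/4}\gamma_t\quad(0<s\le t),\qquad \|P_th\|_\infty\le\gamma_t\|h\|_2 .
\end{equation}

The initial field is described by the following condition, in which $a\in(0,1]$ is fixed.

\medskip
\noindent$(\mathbf A)$ The function $S:\R^d\to[0,1]$ is even, and $S(k)\ge a$ for $|k|\le1$. The field $\omega=(\omega_1,\dots,\omega_N)$ has independent centered Gaussian components with
\[
\E\,\omega_\alpha(x)\omega_\alpha(y)=Q_1(x-y),\qquad
Q_\tau(z):=L^{-d}\sum_kS(k)e^{-\tau|k|^2}e^{ik\cdot z}.
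\]

\noindent Thus $\omega$ is a Gaussian element of $\HH$ whose covariance operator is at most the identity. From now on, $c$, $C$ and their indexed versions denote positive constants depending only on $d$ and $a$.

It is convenient to start the evolution at time $1$. For $t\ge1$ define
\[
\psi(t):=P_{t-1/2}\,\omega,\qquad \sigma_t^2:=Q_{2t}(0),\qquad
u(t):=\frac{\psi(t)}{\sigma_t\sqrt N},\qquad \mu(t):=-\frac{d}{dt}\log\sigma_t .
\]
A computation in Fourier variables gives
\begin{equation}\label{ueq}
\partial_tu=\Delta u+\mu u,\qquad \E|u(x,t)|^2=1,\qquad \E|\nabla u(x,t)|^2=\mu(t).
\end{equation}
Hence the fields $\psi_\alpha/\sigma$ are independent Gaussian solutions of \eqref{mf}. Their correlation function is
\[
\Gamma(t,s,x-y):=\E\,u(x,t)\cdot u(y,s)=\frac{Q_{t+s}(x-y)}{\sigma_t\sigma_s}.
\]

\begin{lemma}\label{lem:gauss}
There are constants $c>0$ and $K\ge1$, depending only on $d$ and $a$, such that
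\begin{equation}\label{sig}
c\gamma_t\le\sigma_t\le\gamma_t,\qquad 0\le t\mu(t)\le K/4,\qquad t\ge1 .
\end{equation}
Moreover, if $v=(v_1,\dots,v_N)$ consists of independent identically distributed centered Gaussian vectors, then
\begin{equation}\label{chi}
\E\big(|v|-(\E|v|^2)^{1/2}\big)^2\le 2N^{-1}\E|v|^2 .
\end{equation}
\end{lemma}

The proof is given in the Appendix. We consider \eqref{flow} with initial condition
\begin{equation}\label{data}
\phi(1)=\frac{\psi(1)}{|\psi(1)|}=\frac{u(1)}{|u(1)|}.
\end{equation}
We use the classical local theory \cite{ES,LW} in the following form. A smooth map $\T\to\mathbb S^{N-1}$ generates a unique maximal smooth solution on an interval $[1,\tau_*)$, and the solution depends continuously on the datum. If $\tau_*<\infty$, then $\|\nabla\phi\|_\infty$ is unbounded on $[1,\tau_*)$.

\subsection{Global regularity}

\begin{theorem}\label{thm:reg}
Suppose that $(\mathbf A)$ holds. There are constants $C_0,C$ with the following property. If
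\begin{equation}\label{regime}
\ell\ge\log(NL),\qquad N\ge C_0\ell^3,
\end{equation}
then there is an event $\Omega_\ell$ with $\PP(\Omega_\ell)\ge1-e^{-\ell}$ on which $\psi(1)$ has no zero and the solution of \eqref{flow}, \eqref{data} is smooth on $\T\times[1,\infty)$. On this event,
\begin{equation}\label{gradbound}
\|\nabla\phi(t)\|_\infty^2\le C/t,\qquad t\ge1,
\end{equation}
and $\phi(t)$ converges uniformly to a constant $\phi_\infty\in\mathbb S^{N-1}$ as $t\to\infty$.
\end{theorem}

\begin{remark}
The theorem applies in the energy-supercritical dimensions $d\ge3$. No norm of the datum is assumed small, and the volume may be as large as $\exp(cN^{1/3})$.
\end{remark}

\subsection{Quantitative propagation of chaos}
Set
\[
\eps:=\sqrt{\ell/N},\qquad \eta_t:=\eps\,(1+\log t).
\]

\begin{theorem}\label{thm:poc}
Under the assumptions of Theorem \ref{thm:reg}, the event $\Omega_\ell$ can be chosen so that on it
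\begin{equation}\label{poc1}
\|\phi(t)-u(t)\|_\infty\le C\min\big\{\eta_t,\ \ell^{3/2}N^{-1/2}\big\},\qquad t\ge1 .
\end{equation}
In addition, for all $x,y\in\T$ and $1\le s,t\le NL^2$,
\begin{align}
\max_{\alpha\le N}\big|\sqrt N\phi_\alpha(x,t)-\sigma_t^{-1}\psi_\alpha(x,t)\big|&\le C\sqrt\ell\,\eta_t,\label{poc2}\\
\big|\phi(x,t)\cdot\phi(y,s)-\Gamma(t,s,x-y)\big|&\le C(\eta_t+\eta_s),\label{poc3}\\
\big||\nabla\phi(x,t)|^2-\mu(t)\big|&\le C\eta_t/t\qquad\text{if }t\ge2.\label{poc4}
\end{align}
\end{theorem}

\begin{remark}
(i) The power $N^{-1/2}$ in \eqref{poc1} is optimal, since $|\phi-u|\ge\big||u|-1\big|$ and $N|u(x,t)|^2$ has the $\chi^2_N$ distribution.

(ii) We have $|\phi-u/|u||\le2|\phi-u|$. Thus \eqref{poc1} also justifies the Gaussian closure $\phi\approx\psi/|\psi|$.
\end{remark}

\begin{remark}
We do not claim that the exponent $3$ in \eqref{regime} is optimal. Dynamic scaling for fixed $N$ in infinite volume is not covered and remains open. In that regime, formal expansions predict corrections of order $1/N$ to the decay exponent of the two-time correlation \cite{NB}.
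\end{remark}

\section{Applications}\label{sec:app}

In this section $S$ is fixed, $N\to\infty$, and $L=L_N$ satisfies $\log L=o(N^{1/3})$. We take $\ell=\log(NL)$. Then $\PP(\Omega_\ell)\to1$ and $\ell^{3/2}N^{-1/2}\to0$. We write $|x-y|$ for the distance on $\T$.

\subsection{The growth law and the scaling function}

\begin{theorem}\label{thm:scaling}
Suppose that $(\mathbf A)$ holds and that $S$ is continuous at $0$. Let $R_N\to\infty$. On $\Omega_\ell$, uniformly in $x,y\in\T$ and $s,t\in[R_N,L^2/R_N]$, we have
\[
t\,|\nabla\phi(x,t)|^2=\frac d4+o(1),\qquad
\phi(x,t)\cdot\phi(y,s)=\Big(\frac{2\sqrt{ts}}{t+s}\Big)^{d/2}e^{-\frac{|x-y|^2}{4(t+s)}}+o(1).
\]
\end{theorem}

\begin{proof}
By \eqref{poc3} and \eqref{poc4}, it suffices to compute $\Gamma$ and $\mu$. For $\rho>0$ put $\varpi(\rho):=\sup_{|k|\le\rho}|S(k)-S(0)|$. Splitting the Fourier series at $|k|=\rho$ and using \eqref{heat1}, we get
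\[
|Q_\tau(z)-S(0)p_\tau(z)|+\tau\,\big|\partial_\tau Q_\tau(0)-S(0)\partial_\tau p_\tau(0)\big|
\le C\big(\varpi(\rho)+e^{-\tau\rho^2/4}\big)p_\tau(0).
\]
The left side is therefore $o(1)\,p_\tau(0)$ as $\tau\to\infty$, uniformly in $z$ and $L$. As $\tau/L^2\to0$, the periodization formula gives
\[
(4\pi\tau)^{d/2}p_\tau(z)=e^{-|z|^2/4\tau}+o(1),\qquad -\tau\,\partial_\tau\log p_\tau(0)=\frac d2+o(1).
\]
We apply these expansions with $\tau=t+s$, $2t$ and $2s$. Since $S(0)\ge a$ and $\mu(t)=-\partial_\tau\log Q_\tau(0)|_{\tau=2t}$, both formulas follow.
\end{proof}

Thus the coarsening length is of order $\sqrt t$, from above and from below, and the scaling function does not depend on $S$.

\subsection{The ordered state}

\begin{corollary}
Suppose that $(\mathbf A)$ holds. On $\Omega_\ell$, we have $|\phi(x,t)-\phi(y,t)|\le CL/\sqrt t$ for all $x,y\in\T$ and $t\ge1$. Moreover,
\[
\Big|\phi_\infty-\frac{\bar\psi}{|\bar\psi|}\Big|\le C\,\ell^{3/2}N^{-1/2},\qquad \bar\psi:=\int_\T\psi(x,1)\,dx .
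\]
\end{corollary}

\begin{proof}
The first bound follows from \eqref{gradbound}. As $t\to\infty$, $u(t)$ tends to a positive multiple of $\bar\psi$. The second bound therefore follows from \eqref{poc1} and the inequality $|\phi_\infty-v/|v||\le2|\phi_\infty-v|$ for $v\ne0$.
\end{proof}

Together with Theorem \ref{thm:scaling}, this shows that the ordering time is of order $L^2$.

\section{Proof of global regularity}\label{sec:reg}

Subsection \ref{ss1} recalls concentration on a subset of $\HH$, and Subsection \ref{ss2} defines the sets to which it will be applied. In Subsection \ref{ss3} we prove Lipschitz bounds on these sets. In Subsection \ref{ss4} we improve the bounds that define them, and in Subsection \ref{ss5} we conclude.

Throughout, we assume \eqref{regime} and write $m:=|\nabla\phi|^2$. With $K$ from Lemma \ref{lem:gauss}, set
\[
\delta:=\frac1{4K},\qquad t_j:=(1+\delta)^j,
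\]
and let $T=t_J$ be the first $t_j$ that is at least $NL^2$. Then
\begin{equation}\label{small}
1+\log T\le4\ell,\qquad J\le C\ell,\qquad \eps\le\eta_t\le4\ell^{3/2}N^{-1/2}\le4C_0^{-1/2}\quad(1\le t\le T).
\end{equation}
No other constant will depend on $C_0$. By choosing $C_0$ large, we may thus assume that $\eta_T$ is as small, and $N$ and $\ell$ are as large, as needed.

\subsection{Concentration on a subset}\label{ss1}
We identify events with Borel subsets of $\HH$, and write $\E_G$ for the expectation conditioned on $G$. Since the covariance of $\omega$ is at most the identity, every $\kappa$-Lipschitz function $F:\HH\to\R$ satisfies the Gaussian Poincar\'e and concentration inequalities (cf.~\cite{Led})
\begin{equation}\label{gc}
\operatorname{Var}F\le\kappa^2,\qquad \PP(|F-\E F|>r\kappa)\le2e^{-r^2/2}\quad(r>0).
\end{equation}

\begin{lemma}\label{lem:conc}
Let $G\subset\HH$ be a Borel set with $\PP(G)\ge1/2$.

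\textup{(i)} If $F:G\to\R$ is $\kappa$-Lipschitz, then
\[
\E_G(F-\E_GF)^2\le2\kappa^2,\qquad
\PP\big(G\cap\{|F-\E_GF|>(r+2)\kappa\}\big)\le2e^{-r^2/2}.
\]

\textup{(ii)} Let $\Theta$ be a subset of $\T\times[1,T]$ or of $(\T\times[1,T])^2$, and let $B\ge1$. Suppose that the functions $F_\theta:G\to\R$, $\theta\in\Theta$, are $1$-Lipschitz, and that
\[
|F_\theta-F_{\theta'}|\le e^{B\ell}\operatorname{dist}(\theta,\theta')^{1/4}\quad\text{on }G.
\]
Then, with a constant $C_B$ depending only on $B$ and $d$,
\[
\PP\Big(G\cap\Big\{\sup_{\theta\in\Theta}|F_\theta-\E_GF_\theta|>C_B\sqrt\ell\Big\}\Big)\le e^{-6\ell}.
\]
\end{lemma}

\begin{proof}
(i) The function $\widetilde F(\omega):=\inf_{\omega'\in G}\{F(\omega')+\kappa\|\omega-\omega'\|_2\}$ is a $\kappa$-Lipschitz extension of $F$ to $\HH$. By \eqref{gc}, $\E_G(F-\E\widetilde F)^2\le2\kappa^2$. This gives the first bound, and also $|\E_GF-\E\widetilde F|\le2\kappa$. The second bound now follows from \eqref{gc}.

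(ii) Since $L,T\le e^{3\ell}$, the set $\Theta$ has an $e^{-4B\ell}$-net with at most $e^{C_B'\ell}$ points. Moving $\theta$ to a nearest point of the net changes $F_\theta$ and $\E_GF_\theta$ by at most $1$. It remains to apply (i) at each point of the net, with $r$ a large multiple of $\sqrt\ell$.
\end{proof}

\subsection{Localization}\label{ss2}
Let $\mathcal I$ be the set of $\omega\in\HH$ such that
\begin{equation}\label{init}
\max_{0\le j\le3}\|\nabla^ju(1)\|_\infty\le C_1,\quad
\big\||u(1)|-1\big\|_\infty\le C_2\eps,\quad
\|\nabla u(1)\|_\infty\le\sqrt{\mu(1)}+C_2\eps .
\end{equation}

\begin{lemma}\label{lem:init}
The constants $C_1,C_2$ can be chosen so that $\PP(\mathcal I)\ge1-e^{-4\ell}$.
\end{lemma}

The proof is given in the Appendix. On $\mathcal I$ we have $|u(1)|\ge1/2$, so $\phi(1)$ is smooth, with derivatives up to order two bounded by $C$. Moreover, \eqref{sig} and \eqref{init} give
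\begin{equation}\label{m1}
m(x,1)\le\frac{|\nabla u(x,1)|^2}{|u(x,1)|^2}\le\frac K2 .
\end{equation}

For $1\le t\le T$, let $\G_t$ be the set of $\omega\in\mathcal I$ for which $\tau_*>t$ and
\begin{equation}\label{good}
s\|m(s)\|_\infty\le K,\qquad
\Big|\int_1^s\big(\|m(r)\|_\infty-\mu(r)\big)\,dr\Big|\le1\qquad\text{for all }s\in[1,t].
\end{equation}
These sets are Borel by continuous dependence, and $\G_1=\mathcal I$ by \eqref{m1}. They are invariant under spatial translations and under $\omega\mapsto-\omega$, and so is the law of $\omega$. Under the latter map, $\phi$ and $u$ are odd and $m$ is even.

\begin{lemma}\label{lem:cont}
Suppose that $(1+\delta)t\le T$, that $\omega\in\G_t$, and that
\begin{equation}\label{better}
t\|m(t)\|_\infty\le\frac K2,\qquad \Big|\int_1^t\big(\|m(r)\|_\infty-\mu(r)\big)\,dr\Big|\le\frac12 .
\end{equation}
Then $\omega\in\G_{(1+\delta)t}$.
\end{lemma}

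\begin{proof}
Differentiating \eqref{flow} and using $\phi\cdot\partial_i\phi=0$, we find
\[
(\partial_t-\Delta)m=2m^2-2|\nabla^2\phi|^2\le2m^2 .
\]
Put $m_0:=K/(2t)$. For $t\le s\le(1+\delta)t$ with $s<\tau_*$, the maximum principle gives
\[
\|m(s)\|_\infty\le\frac{m_0}{1-2m_0(s-t)}\le\frac43m_0\le\frac Ks .
\]
Hence $\tau_*>(1+\delta)t$. On this interval both $\|m(s)\|_\infty$ and $\mu(s)$ lie in $[0,K/s]$. So the integral in \eqref{good} changes by at most $K\delta=1/4$.
\end{proof}

The next lemma supplies the continuity required in Lemma \ref{lem:conc}(ii).

\begin{lemma}\label{lem:holder}
There is $B=B(d,a)$ such that, for $\omega\in\G_t$, the functions $\phi$, $m$ and $u$ are bounded by $e^{B\ell}$ and are $\frac14$-H\"older continuous on $\T\times[1,t]$ with constant $e^{B\ell}$.
\end{lemma}

\begin{proof}
We have $\phi(s)=P_{s-1}\phi(1)+\int_1^sP_{s-r}(m\phi)(r)\,dr$ and $|m\phi|\le K$. Let $[\cdot]_{1/2}$ denote the spatial H\"older seminorm of order $1/2$. By \eqref{heat1} and interpolation, $[\nabla P_rf]_{1/2}\le Cr^{-3/4}\|f\|_\infty$. Hence $[\nabla\phi(s)]_{1/2}\le CT$.

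Next we apply Duhamel's formula between the times $s$ and $s+r$, together with the bound $\|(P_r-I)g\|_\infty\le Cr^{1/4}[g]_{1/2}$. This shows that $\phi$ and $\nabla\phi$ are $\frac14$-H\"older continuous in time with constant $CT$. The claims for $\phi$ and $m$ follow, since $|\phi|=1$, $m\le K$ and $T\le e^{3\ell}$.

Finally, $u(s)=(\sigma_1/\sigma_s)P_{s-1}u(1)$, and $\sigma_1/\sigma_s\le CT^{d/4}$. By \eqref{init} and \eqref{ueq}, the functions $u$, $\nabla u$ and $\partial_su$ are bounded by $CT^{d/4}$.
\end{proof}

We will apply Lemma \ref{lem:conc}(ii) to these functions after multiplying them by deterministic factors. Those factors and their time derivatives are bounded by fixed powers of $N$ and $T$, so this only changes $B$.

\subsection{Difference estimates}\label{ss3}
For two inputs $\omega\ne\omega'$, we mark with a prime all quantities built from $\omega'$. Set
\[
h(x):=|\omega(x)-\omega'(x)|,\qquad b_s:=\frac{P_{2s}h}{\gamma_s\sqrt N}.
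\]
Then $\|h\|_2=\|\omega-\omega'\|_2$. For $1\le r\le s$, \eqref{heat2} gives
\begin{equation}\label{bprop}
\|b_s\|_\infty\le\frac{\|h\|_2}{\sqrt N},\qquad
\frac{\gamma_r}{\gamma_s}P_{2(s-r)}b_r=b_s,\qquad
\frac{\gamma_r}{\gamma_s}\|P_{s-r}b_r\|_\infty\le\frac{\|h\|_2}{\sqrt N}.
\end{equation}
By \eqref{heat1} and \eqref{sig}, we also have the pointwise bounds
\begin{equation}\label{udiff}
|u(s)-u'(s)|\le Cb_s,\qquad |\nabla u(1)-\nabla u'(1)|\le Cb_1 .
\end{equation}

\begin{proposition}\label{prop:lip}
For $\omega,\omega'\in\G_t$ and $1\le s\le t$, we have pointwise on $\T$
\begin{equation}\label{lip}
|\phi(s)-\phi'(s)|+\sqrt s\,|\nabla\phi(s)-\nabla\phi'(s)|+s\,|m(s)-m'(s)|\le Cb_s .
\end{equation}
\end{proposition}

\begin{proof}
Let $w:=\phi-\phi'$, so that $(\partial_s-\Delta)w=m\phi-m'\phi'$.

\medskip
\noindent\textbf{Step 1.} We first bound $w$. Since $\phi$ and $\phi'$ are unit vectors,
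\begin{equation}\label{mono}
w\cdot(m\phi-m'\phi')=(m+m')(1-\phi\cdot\phi')=\frac{m+m'}2\,|w|^2 .
\end{equation}
For $\nu>0$, the function $w_\nu:=(|w|^2+\nu)^{1/2}$ therefore satisfies
\[
(\partial_s-\Delta)w_\nu
=\frac{w\cdot(m\phi-m'\phi')-|\nabla w|^2}{w_\nu}+\frac{\sum_i(w\cdot\partial_iw)^2}{w_\nu^3}
\le\frac{m+m'}2\,w_\nu .
\]
We apply the comparison principle and let $\nu\to0$. The second condition in \eqref{good} then gives
\[
|w(s)|\le\exp\Big(1+\int_1^s\mu(r)\,dr\Big)P_{s-1}|w(1)|=e\,\frac{\sigma_1}{\sigma_s}P_{s-1}|w(1)| .
\]
Since $|u(1)|\ge1/2$, we have $|w(1)|\le4|u(1)-u'(1)|\le4P_{1/2}h/(\sigma_1\sqrt N)$. By \eqref{heat1} and \eqref{sig}, it follows that
\[
|w(s)|\le\frac{4e\,P_{s-1/2}h}{\sigma_s\sqrt N}\le Cb_s .
\]

\noindent\textbf{Step 2.} We now bound $\nabla w$. At the initial time, $\nabla\phi=\Pi(u)\nabla u$, where
\[
\Pi(v):=|v|^{-1}\big(I-|v|^{-2}v\otimes v\big).
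\]
On $\{|v|\ge1/2\}$, the map $\Pi$ is bounded and Lipschitz in the operator norm, with absolute constants. So \eqref{init} and \eqref{udiff} give $|\nabla w(1)|\le Cb_1$.

The function $b$ is continuous and strictly positive on $\T\times[1,t]$. Hence
\[
Y:=\sup_{x\in\T,\ 1\le s\le t}\frac{\sqrt s\,|\nabla w(x,s)|}{b_s(x)}<\infty .
\]
By \eqref{good} and Step 1, at each time $r\le t$,
\[
|m\phi-m'\phi'|\le m|w|+(|\nabla\phi|+|\nabla\phi'|)|\nabla w|\le C(1+Y)\,\frac{b_r}{r}.
\]
Fix $\kappa\in(0,1/2)$ and set $r_0:=\max\{1,(1-\kappa)s\}$. Duhamel's formula reads
\[
\nabla w(s)=\nabla P_{s-r_0}w(r_0)+\int_{r_0}^s\nabla P_{s-r}(m\phi-m'\phi')(r)\,dr .
\]
By \eqref{heat1} and \eqref{bprop}, $|f|\le b_r$ implies $|\nabla P_{s-r}f|\le C(s-r)^{-1/2}b_s$. The integral is thus bounded by $C\sqrt\kappa\,(1+Y)s^{-1/2}b_s$.

If $r_0=(1-\kappa)s$, the first term is bounded by $C(\kappa s)^{-1/2}b_s$. Otherwise $r_0=1$ and $s\le2$, and the first term is bounded by $P_{s-1}|\nabla w(1)|\le Cb_s$. Consequently,
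\[
Y\le C\kappa^{-1/2}+C\sqrt\kappa\,(1+Y).
\]
Choosing $\kappa$ small gives $Y\le C$. The bound on $m-m'$ follows from $|m-m'|\le2(K/s)^{1/2}|\nabla w|$.
\end{proof}

By \eqref{bprop}, the maps $\omega\mapsto\phi(x,s)$ and $\omega\mapsto s\,m(x,s)$ are therefore $CN^{-1/2}$-Lipschitz on $\G_t$. We will also need the pointwise form of \eqref{lip}, because it retains the smallness of spatial averages.

\subsection{Improvement of the bounds}\label{ss4}
Fix $t\in[1+\delta,T]$ with $\PP(\G_t)\ge3/4$. For $1\le s\le t$ define
\[
\bar m(s):=\E_{\G_t}m(0,s),\qquad q:=m-\bar m,\qquad
\lambda(s):=\exp\int_1^s(\bar m-\mu)\,dr,\qquad \Psi:=\phi-\lambda u .
\]
The functions $\bar m$ and $\lambda$ are deterministic, and $0\le\bar m(s)\le K/s$.

\begin{proposition}\label{prop:key}
There is a Borel set $\G_t^*\subset\G_t$, invariant under $\omega\mapsto-\omega$, with $\PP(\G_t\setminus\G_t^*)\le2e^{-5\ell}$ and the following properties for all $x\in\T$, $s\in[1,t]$ and $\alpha\le N$.
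\begin{enumerate}
\item[(i)] On $\G_t^*$, we have $s|q(x,s)|\le C\eps$ and $|\phi_\alpha(x,s)|\le C\eps$.
\item[(ii)] The map $\omega\mapsto\Psi_\alpha(x,s)$ is $C\eta_sN^{-1/2}$-Lipschitz on $\G_t^*$. Moreover, $\E_{\G_t^*}\Psi_\alpha(x,s)=0$ and $\E_{\G_t^*}|\Psi(x,s)|^2\le C\eta_s^2$.
\item[(iii)] We have $|\lambda(s)-1|\le C\eta_s$. If $s\ge1+\delta$, then also $|\bar m(s)-\mu(s)|\le C\eta_s/s$.
\item[(iv)] Every $\omega\in\G_t^*$ satisfies \eqref{better}.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We construct $\G_t^*$. By translation invariance, $\E_{\G_t}m(x,s)=\bar m(s)$ for every $x$. By oddness, $\E_{\G_t}\phi_\alpha(x,s)=0$. We apply Lemma \ref{lem:conc}(ii) to the families
\[
c\sqrt N\,s\,m(x,s)\qquad\text{and}\qquad c\sqrt N\,\phi_\alpha(x,s),\quad \alpha=1,\dots,N.
\]
Its hypotheses hold by Proposition \ref{prop:lip} and Lemma \ref{lem:holder}. Let $\G_t^*$ be the subset of $\G_t$ on which the bounds in (i) hold for all $x,s,\alpha$, with the constant given by that lemma. This set is invariant under $\omega\mapsto-\omega$, and
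\[
\PP(\G_t\setminus\G_t^*)\le(N+1)e^{-6\ell}\le2e^{-5\ell}.
\]
In particular, $\PP(\G_t^*)\ge1/2$. We write $\E^*$ for $\E_{\G_t^*}$.

For every $\omega\in\G_t^*$, (i) gives
\begin{equation}\label{loglam}
\Big|\int_1^s\big(\|m(r)\|_\infty-\mu(r)\big)\,dr-\log\lambda(s)\Big|\le C\eps\log s .
\end{equation}
Since $\G_t^*$ is not empty, \eqref{good} and \eqref{small} imply $|\log\lambda(s)|\le2$. Therefore
\begin{equation}\label{balance}
A(s,r):=\exp\int_r^s\bar m=\frac{\lambda(s)\sigma_r}{\lambda(r)\sigma_s}\le C\,\frac{\gamma_r}{\gamma_s},\qquad 1\le r\le s\le t .
\end{equation}

\noindent\textbf{Step 2.} We bound the Lipschitz constants of the components of $\Psi$. By \eqref{flow} and \eqref{ueq},
\[
(\partial_s-\Delta-\bar m)\Psi=q\phi,\qquad \Psi(1)=q_0\,\phi(1),\qquad q_0:=1-|u(1)| .
\]
Hence
\begin{equation}\label{duh}
\Psi(s)=A(s,1)P_{s-1}\big(q_0\phi(1)\big)+\int_1^sA(s,r)P_{s-r}(q\phi)(r)\,dr .
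\end{equation}
Let $\omega,\omega'\in\G_t^*$. Since $q-q'=m-m'$, (i) and \eqref{lip} give, at time $r$,
\[
|q\phi_\alpha-q'\phi'_\alpha|\le|q|\,|\phi-\phi'|+|\phi'_\alpha|\,|m-m'|\le C\eps\,\frac{b_r}r .
\]
In the same way, using \eqref{init} and \eqref{udiff},
\[
|q_0\phi_\alpha(1)-q_0'\phi'_\alpha(1)|\le C\eps\,b_1 .
\]
We insert these bounds in \eqref{duh}. By \eqref{balance} and the last inequality in \eqref{bprop},
\begin{equation}\label{lipPsi}
|\Psi_\alpha(x,s)-\Psi'_\alpha(x,s)|\le C\eps\Big(1+\int_1^s\frac{dr}r\Big)\frac{\|h\|_2}{\sqrt N}=\frac{C\eta_s}{\sqrt N}\|h\|_2 .
\end{equation}
For the gradient we use \eqref{heat1} and the identity in \eqref{bprop}. For $s\ge1+\delta$, this gives
\begin{equation}\label{lipgrad}
|\nabla\Psi_\alpha(x,s)-\nabla\Psi'_\alpha(x,s)|
\le C\eps\Big(\frac1{\sqrt{s-1}}+\int_1^s\frac{dr}{r\sqrt{s-r}}\Big)\frac{\|h\|_2}{\sqrt N}
\le\frac{C\eta_s}{\sqrt{Ns}}\|h\|_2 .
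\end{equation}

The function $\Psi$ is odd in $\omega$ and $\G_t^*$ is symmetric, so $\E^*\Psi=0$ and $\E^*\nabla\Psi=0$. We apply the variance bound of Lemma \ref{lem:conc}(i) to each $\Psi_\alpha(x,s)$ and each $\partial_i\Psi_\alpha(x,s)$, and sum over $\alpha$ and $i$. By \eqref{lipPsi} and \eqref{lipgrad},
\begin{equation}\label{var}
\E^*|\Psi(x,s)|^2\le C\eta_s^2,\qquad
\E^*|\nabla\Psi(x,s)|^2\le C\eta_s^2/s,
\end{equation}
where the second bound holds for $s\ge1+\delta$. This proves (ii).

\medskip
\noindent\textbf{Step 3.} We determine $\lambda$ and $\bar m$. Since $|\lambda u+\Psi|=|\phi|=1$,
\[
|1-\lambda(s)|\le|\Psi(x,s)|+\lambda(s)\big||u(x,s)|-1\big| .
\]
For nonnegative variables we have $\E^*\le2\E$. Taking $\E^*$ and using \eqref{var} and \eqref{chi}, we obtain
\[
|1-\lambda(s)|\le C\eta_s+CN^{-1/2}\le C\eta_s .
\]
Now let $s\ge1+\delta$. At the point $(x,s)$,
\[
\big||\nabla\phi|-\sqrt\mu\big|\le|\nabla\Psi|+\lambda\big||\nabla u|-\sqrt\mu\big|+|\lambda-1|\sqrt\mu .
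\]
By \eqref{var}, \eqref{chi} and \eqref{sig}, the $\E^*$-expectation of the right side is at most $C\eta_s/\sqrt s$. Since $|\nabla\phi|+\sqrt\mu\le C/\sqrt s$ on $\G_t$, it follows that $\E^*|m(x,s)-\mu(s)|\le C\eta_s/s$. Together with (i), this proves (iii).

Finally, let $\omega\in\G_t^*$. By (i), (iii), \eqref{sig} and \eqref{loglam},
\[
t\|m(t)\|_\infty\le\frac K4+C\eta_t,\qquad
\Big|\int_1^t\big(\|m(r)\|_\infty-\mu(r)\big)\,dr\Big|\le C\eta_t .
\]
In view of \eqref{small}, (iv) holds when $C_0$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}\label{ss5}
\textbf{Step 1.} We first reach the time $T$. By \eqref{m1} and Lemma \ref{lem:cont}, $\mathcal I\subset\G_{t_1}$. Suppose that $1\le j<J$ and $\PP(\G_{t_j})\ge3/4$. Proposition \ref{prop:key}(iv) and Lemma \ref{lem:cont} then give $\G_{t_j}^*\subset\G_{t_{j+1}}$. Since $J\le C\ell$, induction on $j$ and Lemma \ref{lem:init} yield
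\[
\PP(\G_{t_j})\ge1-e^{-4\ell}-2(j-1)e^{-5\ell}\ge\frac34,\qquad 1\le j\le J .
\]
Applying Proposition \ref{prop:key} once more, at $t=T$, we obtain
\begin{equation}\label{prob}
\PP(\G_T^*)\ge1-e^{-3\ell}.
\end{equation}
On this event, the solution is smooth and satisfies \eqref{gradbound} up to time $T$.

\medskip
\noindent\textbf{Step 2.} We continue the solution beyond $T$. Let $\omega\in\G_T$. The function $\widetilde\phi(x,s):=\phi(Lx,T+L^2s)$ solves \eqref{flow} on the unit torus, and
\[
\|\nabla\widetilde\phi(0)\|_\infty\le\rho:=L\sqrt{K/T}\le\sqrt{K/N}.
\]
On the unit torus, the spectral gap gives
\[
\|\nabla P_sf\|_\infty\le Ce^{-s}\min\big\{\|\nabla f\|_\infty,\ s^{-1/2}\|f\|_\infty\big\}.
\]
Set $y(s):=\sup_{r\le s}e^r\|\nabla\widetilde\phi(r)\|_\infty$. Duhamel's formula implies $y(s)\le C\rho+Cy(s)^2$ as long as the solution exists. The function $y$ is continuous, $y(0)\le\rho$, and $\rho$ is small. Hence $y\le C\rho$ throughout, and the solution is global. In the original variables,
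\[
\|\nabla\phi(t)\|_\infty^2\le\frac CT\,e^{-2(t-T)/L^2}\le\frac Ct,\qquad t\ge T .
\]
The oscillation of $\widetilde\phi(s)$ is at most $C\rho e^{-s}$, and the time derivative of its spatial mean is at most $C\rho^2e^{-2s}$. Therefore $\phi(t)$ converges uniformly to a constant unit vector, and
\begin{equation}\label{late}
\sup_{x\in\T,\ t\ge T}|\phi(x,t)-\phi(0,T)|\le CN^{-1/2}.
\end{equation}
Thus the conclusions of Theorem \ref{thm:reg} hold on all of $\G_T^*$. \hfill$\Box$

\section{Proof of quantitative propagation of chaos}\label{sec:poc}

We use Proposition \ref{prop:key} with $t=T$, and write $\G^*:=\G_T^*$. In this section $s,t$ denote arbitrary times. Note that $\lambda$ and its derivative are bounded by $C$ on $[1,T]$. So $\Psi$ inherits the H\"older continuity stated in Lemma \ref{lem:holder}.

\medskip
\noindent\textbf{Step 1.} We choose the event $\Omega_\ell$. By \eqref{bprop}, \eqref{udiff} and \eqref{lip}, the functions
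\[
|\Psi(x,t)|,\qquad |u(x,t)|,\qquad |u(x,t)+u(y,s)|
\]
are $CN^{-1/2}$-Lipschitz on $\G^*$ for $1\le s,t\le T$. By Proposition \ref{prop:key}(ii) and \eqref{chi}, their conditional expectations on $\G^*$ are, respectively,
\[
O(\eta_t),\qquad 1+O(N^{-1/2}),\qquad \sqrt{2+2\Gamma(t,s,x-y)}+O(N^{-1/2}).
\]
We apply Lemma \ref{lem:conc}(ii) to $c\sqrt N$ times each of these three families. We also apply it to the $N$ families $c\sqrt N\,\Psi_\alpha(x,t)/\eta_t$, which are $1$-Lipschitz and centered on $\G^*$ by Proposition \ref{prop:key}(ii).

This gives an event $\Omega_\ell\subset\G^*$ on which, for all $x,y\in\T$, $s,t\in[1,T]$ and $\alpha\le N$,
\begin{gather}
|\Psi(x,t)|\le C\eta_t,\qquad |\Psi_\alpha(x,t)|\le C\eps\eta_t,\label{fin1}\\
\big||u(x,t)|-1\big|+\Big||u(x,t)+u(y,s)|-\sqrt{2+2\Gamma(t,s,x-y)}\Big|\le C\eps .\label{fin2}
\end{gather}
By \eqref{prob},
\[
\PP(\Omega_\ell)\ge1-e^{-3\ell}-(N+3)e^{-6\ell}\ge1-e^{-\ell}.
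\]

\noindent\textbf{Step 2.} We prove the estimates up to time $T$. On $\Omega_\ell$,
\[
\phi-u=\Psi+(\lambda-1)u .
\]
So \eqref{fin1}, \eqref{fin2} and Proposition \ref{prop:key}(iii) give $\|\phi(t)-u(t)\|_\infty\le C\eta_t$. Together with \eqref{small}, this proves \eqref{poc1} for $t\le T$.

By Proposition \ref{prop:key}(i) and \eqref{fin1}, $|u_\alpha|=|\phi_\alpha-\Psi_\alpha|/\lambda\le C\eps$. Hence $|\phi_\alpha-u_\alpha|\le C\eps\eta_t$, and multiplying by $\sqrt N$ gives \eqref{poc2}.

Polarization and \eqref{fin2} show that
\[
|u(x,t)\cdot u(y,s)-\Gamma(t,s,x-y)|\le C\eps,
\]
and \eqref{poc3} follows from \eqref{poc1}. Finally, \eqref{poc4} follows from parts (i) and (iii) of Proposition \ref{prop:key}, since $1+\delta\le2$.

\medskip
\noindent\textbf{Step 3.} It remains to prove \eqref{poc1} for $t\ge T$. Since $S(0)\ge a$ and $T\ge NL^2$,
\[
1\le\frac{\sigma_T^2}{\sigma_t^2}\le1+\frac1a\sum_{n\in\mathbb Z^d\setminus\{0\}}e^{-8\pi^2N|n|^2}\le1+Ce^{-N}.
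\]
By Step 2 and \eqref{late}, $\|u(T)-\phi(0,T)\|_\infty\le C\eta_T$. The formula $u(t)=(\sigma_T/\sigma_t)P_{t-T}u(T)$ then gives $\|u(t)-\phi(0,T)\|_\infty\le C\eta_T$ for all $t\ge T$. Using \eqref{late} again, we conclude that
\[
\|\phi(t)-u(t)\|_\infty\le C\eta_T\le C\min\big\{\eta_t,\ \ell^{3/2}N^{-1/2}\big\},\qquad t\ge T .
\]
This proves Theorem \ref{thm:poc}. \hfill$\Box$

\section{Appendix: Proofs of Lemmas \ref{lem:gauss} and \ref{lem:init}}

\noindent\textbf{Proof of Lemma \ref{lem:gauss}.}
The bound $\sigma_t\le\gamma_t$ follows from $S\le1$. By \eqref{heat2},
\[
L^{-d}\sum_{|k|>1}e^{-2t|k|^2}\le e^{-t}\gamma_{t/2}^2\le2^{d/2}e^{-t}\gamma_t^2 .
\]
Hence there is $t_*=t_*(d)\ge1$ such that $\sigma_t^2\ge a\gamma_t^2/2$ for $t\ge t_*$. For $1\le t\le t_*$ we use
\[
\sigma_t\ge\sigma_{t_*}\ge c\gamma_{t_*}\ge c\,t_*^{-d/4}\gamma_t .
\]
Next, for every integer $j\ge0$,
\begin{equation}\label{deriv}
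\E|\nabla^ju(x,t)|^2=\sigma_t^{-2}L^{-d}\sum_kS(k)|k|^{2j}e^{-2t|k|^2}
\le C_j\,t^{-j}\frac{\gamma_{t/2}^2}{\sigma_t^2}\le C_j\,t^{-j}.
\end{equation}
The case $j=1$ gives the bound on $\mu$.

To prove \eqref{chi}, put $M:=\E|v|^2$, which we may assume positive. Since $v_1$ is Gaussian, $\operatorname{Var}|v_1|^2\le2(M/N)^2$. Therefore
\[
\E\big(|v|-\sqrt M\big)^2\le\frac{\operatorname{Var}|v|^2}M\le\frac{2M}N .
\]
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:init}.}
Cover $\T$ by at most $CL^d$ unit cubes. For such a cube $D$, set
\[
F_D:=\max_{0\le j\le3}\ \sup_{x\in D}|\nabla^ju(x,1)| .
\]
By \eqref{heat1}, \eqref{heat2} and \eqref{sig}, $F_D$ is $CN^{-1/2}$-Lipschitz on $\HH$. The Sobolev inequality on $D$ holds for vector-valued functions with the scalar constant, as one sees by testing against unit vectors. Together with \eqref{deriv}, it gives $\E F_D\le C$.

By \eqref{gc}, for a suitable $C_1$, the first bound in \eqref{init} fails with probability at most $CL^de^{-cN}\le e^{-5\ell}$. Let $G$ be the event on which it holds.

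On $G$, the functions $|u(x,1)|$ and $|\nabla u(x,1)|$ are $C$-Lipschitz in $x$ and $CN^{-1/2}$-Lipschitz in $\omega$. By \eqref{chi}, their conditional expectations on $G$ are $1+O(N^{-1/2})$ and $\sqrt{\mu(1)}+O(N^{-1/2})$. Lemma \ref{lem:conc}(ii) now gives the other two bounds in \eqref{init}, outside a subset of $G$ of probability at most $2e^{-6\ell}$. \hfill$\Box$

\end{document}
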